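\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\capa}{{\rm cap}_{\alpha,s}}

\begin{document}

\title[A capacitary strong type inequality of Adams]{A short proof of a capacitary strong type inequality of Adams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short real-variable proof of the capacitary strong type inequality conjectured by D. R. Adams and established by Ooi and Phuc. The capacity of each level set of a Riesz potential is estimated by an explicit test function, and the only result quoted is the Hardy--Littlewood maximal theorem for doubling weights. The proof applies to every potential that is not identically infinite. A variant of it gives the optimal range of exponents.
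\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\geq 1$ and real numbers $s>1$ and $0<\alpha<\frac ns$. The Riesz potential of a measurable function $f\geq 0$ on $\RR^n$ is
$$I_\alpha f(x):=\int_{\RR^n}|x-y|^{\alpha-n}f(y)\,dy\in[0,\infty].$$
We omit the usual normalizing factor, which has no effect on the inequalities studied here. The Riesz capacity of a set $E\subset\RR^n$ and the Choquet integral of a function $u\geq0$ are
\begin{align*}
\capa(E)&:=\inf\Big\{\int_{\RR^n}g^s\,dx:\ g\geq0,\ I_\alpha g\geq1\text{ on }E\Big\},\\
\int_{\RR^n}u\,d\capa&:=\int_0^\infty\capa(\{u>t\})\,dt.
\end{align*}

The basic estimate for these integrals is Maz'ya's capacitary strong type inequality
\begin{equation}\label{mazya}
\int_{\RR^n}(I_\alpha f)^s\,d\capa\leq A\int_{\RR^n}f^s\,dx,
\end{equation}
on which the capacitary characterization of trace inequalities rests (see \cite{Maz,AH}). It was extended to all integers $\alpha$ by Adams \cite{Ad1}, to all real $\alpha$ by Dahlberg \cite{Dah}, and to more general kernels by Hansson \cite{Han}. Later Adams \cite[p.~22]{Ad2} conjectured that
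\begin{equation}\label{adams}
\int_{\RR^n}(I_\alpha f)^q\,d\capa\leq A\int_{\RR^n}f^s(I_\alpha f)^{q-s}\,dx
\end{equation}
for every $q\geq1$. As recounted in \cite{OP3}, he proved this for integer $\alpha$ and $1\leq q<s+\frac{n}{n-\alpha}$. Ooi and Phuc treated $q=1$ in \cite{OP2} and then settled the whole conjecture in \cite[Theorem 1.1]{OP3}.

The proof in \cite{OP3} is by duality. It uses the inequality \eqref{mazya}, the normability of the Choquet space $L^1(\capa)$ and the description of its dual \cite{OP1}, a pointwise inequality for powers of potentials \cite{Ver}, and a theorem of Maz'ya and Verbitsky \cite{MV} on potentials of measures dominated by capacity. The same paper has alternative arguments for $q<s$ and for $q>s$, each of which depends on some of these results. Our purpose is to give a direct proof that uses none of them.

\begin{theorem}\label{main}
Let $s>1$, $0<\alpha<\frac ns$, and $1\leq q<\infty$. There is a constant $A=A(n,\alpha,s,q)$ such that \eqref{adams} holds for every measurable $f\geq0$ with $I_\alpha f\not\equiv\infty$. In particular, it holds if $f\geq 0$ is bounded with compact support, and it holds if $\int_{\RR^n}(I_\alpha f)^q\,d\capa<\infty$.
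\end{theorem}

The last sentence of the statement is the theorem of Ooi and Phuc, and the case $q=s$ reproves \eqref{mazya}. If $f=0$ a.e., both sides of \eqref{adams} are read as zero. Otherwise we shall see that $0<I_\alpha f<\infty$ a.e., so the right-hand side is unambiguous. The hypothesis $I_\alpha f\not\equiv\infty$ cannot be dropped when $q<s$, as an example in \cite{OP3} shows.

The idea of the proof is as follows. The value of $u=I_\alpha f$ at $x$ is an integral, over all radii, of the averages of $f$ on balls centered at $x$. If $u(x)>2t$, then the balls on which $u$ has average comparable to $t$ already contribute $t$ to this integral. Any function whose averages on those balls dominate the averages of $f$ is therefore a test function for the capacity of $\{u>2t\}$. A single maximal function, cut off to a level set of $u$, does this for every $t$.

The same idea reaches below $q=1$, a range not considered in \cite{OP2,OP3}.

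\begin{theorem}\label{sharp}
Let $s>1$, $0<\alpha<\frac ns$, and $q_0=\frac{n-\alpha s}{n-\alpha}$. The conclusion of Theorem \ref{main} remains true for $q_0<q<1$. For $0<q\leq q_0$, inequality \eqref{adams} fails when $f$ is the characteristic function of a ball.
\end{theorem}

Several of our ingredients are classical. Testing capacity level by level is Maz'ya's truncation method, and Lemma \ref{test} can be regarded as a substitute for the smooth truncations of \cite{Ad1,Dah}. Estimating Riesz potentials through ball averages and maximal functions goes back to Hedberg \cite{Hed}. Lemma \ref{ball} and \eqref{power} are forms of the well-known $A_1$ property of potentials and their powers, which is also used in \cite{MV,OP1,OP3}. Muckenhoupt weights appear in the study of capacitary strong type estimates in \cite{AP}, and maximal functions taken with respect to a weight are a standard device, as in \cite{Saw}. Our contribution is the test function, of which we know no earlier use. We do not discuss the function spaces or the Bessel potentials treated in \cite{OP3}.

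\vspace{.2in}
\noindent{\bf Notation.} Balls are open, $B_r(x)$ has center $x$ and radius $r$, and $2B$ is the ball concentric with $B$ of twice the radius. We write $g_B=|B|^{-1}\int_Bg\,dx$ and $p'=\frac p{p-1}$. The letters $c$ and $C$ denote positive constants that depend only on $n,\alpha,s,q$ and may change from line to line.

\section{The maximal theorem}

We quote one result, the usual consequence of the Vitali covering lemma and Marcinkiewicz interpolation (see \cite[Chapter I, \S3]{St}).

\begin{theorem}\label{HL}
Let $w>0$ be locally integrable on $\RR^n$, with $w_{2B}\leq D\,w_B$ for all balls $B$. Define
$${\bf M}_wF(z):=\sup_{B\ni z}\frac{(|F|w)_B}{w_B}.$$
Then for $1<p<\infty$ and all measurable $F$,
$$\int_{\RR^n}({\bf M}_wF)^p\,w\,dx\leq C(n,p,D)\int_{\RR^n}|F|^p\,w\,dx.$$
\end{theorem}

\section{Proof of Theorem \ref{main}}

Let $f\geq0$ be measurable and let $u=I_\alpha f$. For a ball $B=B_r(x)$, set
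$$v(B):=\int_{\RR^n}\max\{|x-y|,r\}^{\alpha-n}f(y)\,dy.$$
Since $a^{\alpha-n}=(n-\alpha)\int_a^\infty\rho^{\alpha-n-1}d\rho$, Tonelli's theorem gives
\begin{equation}\label{radii}
v(B_r(x))=\kappa\int_r^\infty f_{B_\rho(x)}\,\rho^{\alpha-1}d\rho,\qquad
I_\alpha g(x)=\kappa\int_0^\infty g_{B_\rho(x)}\,\rho^{\alpha-1}d\rho
\end{equation}
for every measurable $g\geq0$, where $\kappa=(n-\alpha)|B_1(0)|$.

\begin{lemma}\label{ball}
Let $c_0=2^{\alpha-n}$. For every ball $B$,
$$c_0\,v(B)\leq\inf_Bu\leq u_B\leq C\,v(B).$$
If $u\not\equiv\infty$, these quantities are finite.
\end{lemma}

\begin{proof}
Let $B=B_r(x)$. For all $y$ and $z$ we have $|z-y|\leq(1+|z-x|/r)\max\{|x-y|,r\}$, and so
$$v(B)\leq(1+|z-x|/r)^{n-\alpha}\,u(z).$$
Taking $z\in B$ gives the first inequality. Taking any $z$ with $u(z)<\infty$ shows that $v(B)$ is finite. The last inequality follows by integrating
\begin{equation}\label{kernel}
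\frac1{|B|}\int_B|z-y|^{\alpha-n}dz\leq C\max\{|x-y|,r\}^{\alpha-n}
\end{equation}
against $f(y)\,dy$. To check \eqref{kernel}, note that if $|x-y|\geq2r$, then $|z-y|\geq|x-y|/2$ for $z\in B$. If $|x-y|<2r$, then $B\subset B_{3r}(y)$, and the left-hand side is at most $Cr^{\alpha-n}$.
\end{proof}

\begin{lemma}\label{test}
Suppose that $u\not\equiv\infty$ and $t>0$. Let $g\geq0$ be a measurable function such that $g_B\geq f_B$ for every ball $B$ with $t\leq v(B)\leq2t$. Then
$$\capa(\{u>2t\})\leq t^{-s}\int_{\RR^n}g^s\,dx.$$
\end{lemma}

\begin{proof}
Let $u(x)>2t$. The function $r\mapsto v(B_r(x))$ is finite on $(0,\infty)$, so by \eqref{radii} it is continuous and nonincreasing, with limit $u(x)$ at $0$ and limit $0$ at $\infty$. Choose $0<a<b$ with $v(B_a(x))=2t$ and $v(B_b(x))=t$. The hypothesis applies to $B_\rho(x)$ for $a\leq\rho\leq b$, and hence
$$I_\alpha g(x)\geq\kappa\int_a^bf_{B_\rho(x)}\,\rho^{\alpha-1}d\rho=v(B_a(x))-v(B_b(x))=t.$$
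Thus $g/t$ is admissible in the definition of $\capa(\{u>2t\})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $f$ does not vanish a.e., so that $u>0$ everywhere. By Lemma \ref{ball}, $u$ is locally integrable and
$$u_{2B}\leq C\,v(2B)\leq C\,v(B)\leq C\,u_B.$$
Theorem \ref{HL} therefore applies with $w=u$. Put
$$\theta=\frac{q-1}s\geq0,\qquad h={\bf M}_u(fu^{\theta-1}).$$
As $s(\theta-1)+1=q-s$, we obtain
\begin{equation}\label{hbound}
\int_{\RR^n}h^su\,dx\leq C\int_{\RR^n}f^su^{q-s}\,dx.
\end{equation}

Let $t>0$, and let $B$ be a ball with $t\leq v(B)\leq2t$. By Lemma \ref{ball}, $u\geq c_0t$ on $B$ and $u_B\leq Ct$. Hence, for every $z\in B$,
$$(c_0t)^\theta f_B\leq(fu^\theta)_B\leq u_B\,h(z)\leq Ct\,h(z).$$
So the function $g=Ct^{1-\theta}h\,\chi_{\{u\geq c_0t\}}$, which does not depend on $B$, is at least $f_B$ throughout $B$. Since $s\theta=q-1$, Lemma \ref{test} yields
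$$t^{q-1}\,\capa(\{u>2t\})\leq C\int_{\{u\geq c_0t\}}h^s\,dx.$$
Integrating in $t$, we find
\begin{align*}
\int_{\RR^n}u^q\,d\capa&=q2^q\int_0^\infty t^{q-1}\capa(\{u>2t\})\,dt\\
&\leq C\int_0^\infty\int_{\{u\geq c_0t\}}h^s\,dx\,dt=\frac C{c_0}\int_{\RR^n}h^su\,dx.
\end{align*}
Together with \eqref{hbound}, this proves \eqref{adams}.

It remains to check that $u\not\equiv\infty$ in the two particular cases. This is clear if $f$ is bounded with compact support. For the other case, \eqref{kernel} and H\"older's inequality give
$$(I_\alpha g)_{B_1(0)}\leq C\int_{\RR^n}\max\{|y|,1\}^{\alpha-n}g(y)\,dy\leq C\|g\|_{L^s(\RR^n)},\qquad g\geq0,$$
because $(n-\alpha)s'>n$. Thus $\capa(B_1(0))>0$, and $u\equiv\infty$ would force $\int_{\RR^n}u^q\,d\capa=\infty$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

We keep the notation of the previous section. Let $1\leq\gamma<\frac n{n-\alpha}$. Then $|z|^{(\alpha-n)\gamma}$ is locally integrable, and the two cases used for \eqref{kernel} show that \eqref{kernel} also holds with the $L^\gamma$ average on the left. By Minkowski's integral inequality,
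\begin{equation}\label{power}
(u^\gamma)_B\leq C_\gamma\,v(B)^\gamma,
\end{equation}
where $C_\gamma$ depends only on $n,\alpha,\gamma$.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $q_0<q<1$. As before, we may assume that $u$ is positive and locally integrable. The condition on $q$ is equivalent to $1<(1-\frac qs)s'<\frac n{n-\alpha}$, so we can fix $p\in(1,s)$ with
$$1<\gamma:=\Big(1-\frac qs\Big)p'<\frac n{n-\alpha}.$$
Put $F=fu^{\frac qs-1}$ and $h=[{\bf M}_1(F^p)]^{1/p}$, where ${\bf M}_1$ is the unweighted maximal operator. Theorem \ref{HL} with exponent $s/p$ gives
$$\int_{\RR^n}h^s\,dx\leq C\int_{\RR^n}f^su^{q-s}\,dx.$$

Let $t\leq v(B)\leq2t$. By H\"older's inequality and \eqref{power},
$$f_B\leq\big[(F^p)_B\big]^{1/p}\big[(u^\gamma)_B\big]^{1/p'}\leq Ct^{1-\frac qs}\inf_Bh.$$
By Jensen's inequality and Lemma \ref{ball}, $(u^{-1})_B\geq1/u_B\geq c/t$, and $u\geq c_0t$ on $B$. Therefore $g=Ct^{2-\frac qs}hu^{-1}\chi_{\{u\geq c_0t\}}$ satisfies $g_B\geq f_B$, and Lemma \ref{test} yields
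$$t^{q-1}\,\capa(\{u>2t\})\leq Ct^{s-1}\int_{\{u\geq c_0t\}}h^su^{-s}\,dx.$$
The integral of the right-hand side over $t\in(0,\infty)$ is a constant multiple of $\int_{\RR^n}h^s\,dx$. This proves \eqref{adams}.

Now let $0<q\leq q_0$. By translation and scaling, it suffices to consider $f=\chi_{B_1(0)}$. Then $u(x)$ is comparable to $(1+|x|)^{\alpha-n}$, so the right-hand side of \eqref{adams} is finite. For small $t$, the set $\{u>t\}$ contains a ball $B_R(0)$ with $R=c\,t^{-1/(n-\alpha)}$. By scaling,
$$\capa(\{u>t\})\geq R^{n-\alpha s}\,\capa(B_1(0))\geq c\,t^{-q_0}.$$
Since $t^{q-1-q_0}$ is not integrable near $0$, the left-hand side of \eqref{adams} is infinite.
\end{proof}

\end{document}
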